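\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sph}{\mathcal{S}^{n-1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\title[Nonlocal equations with integrable data]{Nonlocal equations with integrable data: \\ existence by a single minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arcoya, Dipierro, Proietti Lippi, Sportelli and Valdinoci on existence and uniqueness for nonlocal Dirichlet problems in divergence form with a dominated $L^1$ datum. The solution is found by minimizing the energy over an order interval of~$L^2$. The proof needs no approximation of the data, no a priori estimate, no Poincar\'e inequality and no compact embedding.

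As a complement, we give a direct proof that these solutions converge, as~$s\nearrow1$, to the solution of the corresponding second-order problem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Bounded solutions for integrable data}
An elliptic equation with a merely integrable right-hand side has, in general, neither a bounded solution nor a solution of finite energy. Arcoya and Boccardo~\cite{AB15,AB21} discovered that both properties are restored by an absorption term whose coefficient dominates the datum. Their result was extended to nonlocal operators in~\cite{ADPSV}. The purpose of this note is to give a simpler proof of that extension.

Let~$\Omega\subset\R^n$ be open and bounded, and let~$s\in(0,1)$, $\varrho\in(0,+\infty]$ and~$c_0$, $C_0>0$. We consider a measurable kernel~$K:\R^n\times\R^n\to[0,+\infty]$ with
\begin{equation}\label{kernel}
K(x,z)=K(z,x)\qquad\text{and}\qquad
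\frac{c_0\,\chi_{[0,\varrho)}(|x-z|)}{|x-z|^{n+2s}}\le K(x,z)\le\frac{C_0}{|x-z|^{n+2s}},
\end{equation}
and the operator
\[
\mathcal L_Ku(x):=\mathrm{P.V.}\int_{\R^n}\big(u(x)-u(z)\big)K(x,z)\,dz .
\]
Equations for~$\mathcal L_K$ are understood in the weak sense of Definition~\ref{def:weak}. The main theorem of~\cite{ADPSV}, namely Theorem~1.1 there, is contained in the following statement.

\begin{theorem}\label{thm:main}
Let~$h:\R\to\R$ be continuous, odd and strictly increasing, and let $\gamma:=\lim_{t\to+\infty}h(t)\in(0,+\infty]$. Let~$a$, $f\in L^1(\Omega)$ and~$Q\in(0,\gamma)$ satisfy
\begin{equation}\label{Q}
|f|\le Q\,a\quad\text{a.e. in }\Omega .
\end{equation}

Then the problem
\begin{equation}\label{P}
\begin{cases}
\mathcal L_Ku+a\,h(u)=f&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega
\end{cases}
\end{equation}
has exactly one weak solution~$u\in H^s_0(\Omega)$. This solution is bounded, and
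\begin{align}
&\|u\|_{L^\infty(\Omega)}\le h^{-1}(Q),\label{sup}\\
&\iint_{\R^n\times\R^n}\big(u(x)-u(z)\big)^2K(x,z)\,dx\,dz\le 2h^{-1}(Q)\,\|f\|_{L^1(\Omega)}.\label{energy}
\end{align}
\end{theorem}

In~\cite{ADPSV} the boundary of~$\Omega$ is Lipschitz, uniqueness is proved among bounded solutions, and~\eqref{energy} has~$\|f\|_{L^1(\Omega)}+Q\|a\|_{L^1(\Omega)}$ in place of~$\|f\|_{L^1(\Omega)}$. These small gains come at no extra cost.

The proof in~\cite{ADPSV} follows the approximation scheme of~\cite{AB15}. It first compares the norm induced by~$K$ with the Gagliardo norm, by a covering and compactness argument. It then proves an auxiliary existence theorem for more regular data and applies it to bounded approximations of~$a$ and~$f$. Finally, it derives uniform bounds in~$L^\infty$ and in~$H^s$ and passes to the limit. The same scheme has since been used for $X$-elliptic operators in~\cite{MMS}.

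We replace all of this by two observations on the energy of the original problem. First, the set~$\{|v|\le h^{-1}(Q)\chi_\Omega\}$ is already bounded in~$L^2$, and on it the energy is convex and lower semicontinuous. So a minimizer exists, without any coercivity. Second, by~\eqref{Q}, truncation at height~$h^{-1}(Q)$ does not increase the energy. So the constraint is inactive and the minimizer solves the equation.

The ingredients are classical. Minimization between a subsolution and a supersolution, here the constants~$\pm h^{-1}(Q)$, is the variational form of Perron's method, see~\cite[Theorem~I.2.4]{Struwe}. The behavior of the quadratic energy under truncation is the Markov property of Dirichlet forms, see~\cite{FOT}. Bounded minimizers under a condition like~\eqref{Q} were obtained in~\cite{ZFG} for local functionals with a quadratic zero order term. Our contribution is to note that these ideas, used in~$L^2$ rather than in the energy space, give all of Theorem~\ref{thm:main} at once.

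\subsection{The limit as $s\nearrow1$}
For completeness we also reprove the stability result~\cite[Theorem~1.4]{ADPSV}. Nothing in this part is used for Theorem~\ref{thm:main}.

Let~$M:\R^n\times B_\varrho\to\R^{n\times n}$ be Lipschitz continuous. Suppose that, for some~$\alpha\ge\beta>0$ and all~$x$, $\xi\in\R^n$ and~$y\in B_\varrho$,
\begin{equation}\label{M}
\beta|\xi|\le|M(x,y)\xi|\le\alpha|\xi|\qquad\text{and}\qquad M(x-y,y)=M(x,-y).
\end{equation}
Then~\eqref{kernel} holds for the kernel~$K_s$ given by
\[
K_s(x,x-y):=\frac{c_{n,s}\,\chi_{B_\varrho}(y)}{|M(x-y,y)y|^{n+2s}},\qquad
c_{n,s}:=\frac{2^{2s}\,\Gamma\left(\frac{n+2s}2\right)}{\pi^{n/2}\,\Gamma(2-s)}\,s(1-s).
\]
Denoting by~$\omega_{n-1}$ the area of the unit sphere~$\Sph$, we set
\begin{equation}\label{A}
A_{ij}(x):=\frac{n}{\omega_{n-1}}\int_{\Sph}\frac{\theta_i\,\theta_j}{|M(x,0)\theta|^{n+2}}\,d\theta .
\end{equation}

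\begin{theorem}\label{thm:limit}
Suppose that~$\Omega$ has Lipschitz boundary. Let~$h$, $a$, $f$ and~$Q$ be as in Theorem~\ref{thm:main}, and let~$u_s$ be the solution of~\eqref{P} with~$K=K_s$.

Then the equation
\begin{equation}\label{Ploc}
-\operatorname{div}(A\nabla u)+a\,h(u)=f\quad\text{in }\Omega
\end{equation}
has exactly one weak solution~$u_1\in H^1_0(\Omega)\cap L^\infty(\Omega)$, and
\begin{equation}\label{estloc}
\|u_1\|_{L^\infty(\Omega)}\le h^{-1}(Q),\qquad
\|\nabla u_1\|^2_{L^2(\Omega)}\le\alpha^{n+2}\,h^{-1}(Q)\,\|f\|_{L^1(\Omega)} .
\end{equation}

Moreover, $u_s\to u_1$ in~$L^2(\R^n)$ as~$s\nearrow1$, and representatives of the functions~$u_s$ can be chosen so that~$\lim_{s\nearrow1}u_s(x)=u_1(x)$ for a.e.~$x\in\R^n$.
\end{theorem}

In particular, for arbitrary representatives, one has convergence a.e. along every sequence~$s_j\nearrow1$.

The convergence in~$L^2$ follows the pattern of Bourgain, Brezis and Mironescu~\cite{BBM}. See~\cite{FBS19} for the stability of solutions and~\cite{FBS26} for the convergence of much more general anisotropic energies. Compactness alone gives convergence a.e. only along subsequences. To treat the whole family we add a pointwise estimate, in the spirit of the potential estimates of~\cite{KMS}, which we prove by the classical device of freezing the coefficients. We do not revisit the construction of~$M$ from~$A$ carried out in~\cite{ADPSV}.

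\medskip

Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}, with the pointwise estimate deferred to Appendix~\ref{app}.

\section{Minimization and proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Functional setting}
We write~$H^s_0(\Omega)$ for the space of all~$u\in L^2(\R^n)$ that vanish a.e. outside~$\Omega$ and satisfy
\[
\iint_{\R^n\times\R^n}\frac{(u(x)-u(z))^2}{|x-z|^{n+2s}}\,dx\,dz<+\infty .
\]
We also set
\[
\E(u,v):=\frac12\iint_{\R^n\times\R^n}\big(u(x)-u(z)\big)\big(v(x)-v(z)\big)K(x,z)\,dx\,dz .
\]
By the upper bound in~\eqref{kernel}, this form is finite on~$H^s_0(\Omega)$. The quantity~$\E(v,v)\in[0,+\infty]$ is defined for every measurable~$v$.

\begin{definition}\label{def:weak}
A function~$u\in H^s_0(\Omega)$ is a weak solution of~\eqref{P} if, for every $v\in H^s_0(\Omega)\cap L^\infty(\Omega)$, the function~$a\,h(u)\,v$ is integrable and
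\begin{equation}\label{weak}
\E(u,v)+\int_\Omega a\,h(u)\,v\,dx=\int_\Omega f\,v\,dx .
\end{equation}
\end{definition}

Apart from basic integration theory, we use one textbook fact~\cite[Corollary~3.23]{Brezis}:
\begin{equation}\label{fact}
\parbox{0.84\textwidth}{\emph{a convex, lower semicontinuous function with values in~$(-\infty,+\infty]$, defined on a nonempty, bounded, closed and convex subset of a Hilbert space, attains its minimum.}}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Note that~$a\ge0$ by~\eqref{Q}. We set
\[
k:=h^{-1}(Q)>0,\qquad T(t):=\max\{-k,\min\{t,k\}\},\qquad
F(x,t):=\int_0^t\big(a(x)h(\tau)-f(x)\big)\,d\tau .
\]
The function~$F$ is convex in~$t$. Also, $F(x,0)=0$ and, for every~$m>0$,
\begin{equation}\label{dom}
|\partial_tF(x,t)|\le\big(h(m)+Q\big)\,a(x)\qquad\text{when }|t|\le m .
\end{equation}
Hence, for every bounded measurable~$v$ vanishing outside~$\Omega$, we may define
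\[
J(v):=\frac12\,\E(v,v)+\int_\Omega F(x,v(x))\,dx\in(-\infty,+\infty].
\]

\medskip\noindent\emph{Step 1: a minimizer.}
The set
\[
\mathcal B:=\{v\in L^2(\R^n):\ |v|\le k\chi_\Omega\ \text{ a.e.}\}
\]
is bounded, closed and convex in~$L^2(\R^n)$, and~$J$ is convex on it. Moreover, $J$ is lower semicontinuous on~$\mathcal B$. Indeed, a sequence converging in~$L^2$ has a subsequence converging a.e. Along it, Fatou's Lemma applies to the first term of~$J$, and dominated convergence applies to the second by~\eqref{dom}.

By~\eqref{fact}, $J$ has a minimizer~$u$ in~$\mathcal B$, which satisfies~\eqref{sup} by construction. Since $J(u)\le J(0)=0$, we have~$\E(u,u)<+\infty$. Treating separately~$|x-z|<\varrho$ and~$|x-z|\ge\varrho$, we get
\[
\iint_{\R^n\times\R^n}\frac{(u(x)-u(z))^2}{|x-z|^{n+2s}}\,dx\,dz
\le\frac2{c_0}\,\E(u,u)+4\|u\|^2_{L^2(\R^n)}\int_{\{|y|\ge\varrho\}}\frac{dy}{|y|^{n+2s}}<+\infty .
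\]
Thus~$u\in H^s_0(\Omega)$.

\medskip\noindent\emph{Step 2: the equation.}
By~\eqref{Q}, the derivative~$\partial_tF=a\,h(t)-f$ is nonnegative for~$t\ge k$ and nonpositive for~$t\le-k$. Hence~$F(x,T(t))\le F(x,t)$ for all~$t$. Since~$T$ is $1$-Lipschitz, it does not increase the first term of~$J$ either. Therefore, for all~$v\in H^s_0(\Omega)\cap L^\infty(\Omega)$ and~$t\in\R$,
\[
J(u)\le J\big(T(u+tv)\big)\le J(u+tv),
\]
where the first inequality holds because~$T(u+tv)\in\mathcal B$.

By~\eqref{dom}, the function~$t\mapsto J(u+tv)$ can be differentiated under the integral sign. Its derivative vanishes at~$t=0$, and this is~\eqref{weak}. Taking~$v=u$ and using~$h(u)u\ge0$, we find~$\E(u,u)\le k\|f\|_{L^1(\Omega)}$, which is~\eqref{energy}.

\medskip\noindent\emph{Step 3: uniqueness.}
Let~$\tilde u$ be any weak solution and put~$v:=T(u-\tilde u)\in H^s_0(\Omega)\cap L^\infty(\Omega)$. Since~$T$ is nondecreasing and $1$-Lipschitz, we have~$\E(v,v)\le\E(u-\tilde u,v)$. Subtracting the two equations then gives
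\[
\E(v,v)\le-\int_\Omega a\,\big(h(u)-h(\tilde u)\big)\,v\,dx\le0 .
\]
By the lower bound in~\eqref{kernel}, for a.e.~$y\in B_\varrho$ we have~$v(\cdot+y)=v$ a.e. So~$v$ has a nonzero period and vanishes outside a bounded set. Hence~$v=0$, that is, $\tilde u=u$. \qed

\section{The local limit and proof of Theorem~\ref{thm:limit}}\label{sec:limit}

From now on~$s\in[3/4,1)$ and~$C$ denotes constants independent of~$s$. We write~$\mathcal L_s$ and~$\E_s$ for the operator and the form with kernel~$K_s$, and we keep the notation~$k=h^{-1}(Q)$.

Let~$\kappa_s(y):=c_{n,s}|y|^{-n-2s}$. The constant~$c_{n,s}$ is the one for which the operator with kernel~$\kappa_s$ has Fourier symbol~$|\xi|^{2s}$, see~\cite[Section~3.1]{BV}. Its explicit expression gives
\begin{equation}\label{cns}
\lim_{s\nearrow1}\frac{c_{n,s}}{1-s}=\frac{4n}{\omega_{n-1}}\qquad\text{and}\qquad
\int_{\R^n}\min\{1,|y|^2\}\,\kappa_s(y)\,dy\le C .
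\end{equation}
For an invertible matrix~$N$, we consider the operator with frozen coefficients
\[
\Lambda_{N,s}\psi(x):=\frac{c_{n,s}}2\int_{\R^n}\frac{2\psi(x)-\psi(x+y)-\psi(x-y)}{|Ny|^{n+2s}}\,dy .
\]

\begin{lemma}\label{lem:freeze}
Let~$\psi$ be a Schwartz function and~$p\in\{1,\infty\}$. Then
\[
\mathcal L_s\psi(x)=\Lambda_{M(x,0),s}\psi(x)+R_s\psi(x),
\]
with
\[
\|R_s\psi\|_{L^p(\R^n)}\le C\|\psi\|_{W^{1,p}(\R^n)}\qquad\text{and}\qquad
\|\mathcal L_s\psi\|_{L^p(\R^n)}\le C\|\psi\|_{W^{2,p}(\R^n)}.
\]
Moreover, $\E_s(u,\psi)=\int_{\R^n}u\,\mathcal L_s\psi\,dx$ for every~$u\in H^s_0(\Omega)$.
\end{lemma}

\begin{proof}
By~\eqref{M} and the Lipschitz continuity of~$M$,
\[
D_s(x,y):=K_s(x,x-y)-\frac{c_{n,s}}{|M(x,0)y|^{n+2s}}\quad\text{satisfies}\quad
|D_s(x,y)|\le C\min\{1,|y|\}\,\kappa_s(y).
\]
The subtracted kernel is even in~$y$, so the decomposition holds with
\[
R_s\psi(x):=\int_{\R^n}\big(\psi(x)-\psi(x-y)\big)D_s(x,y)\,dy .
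\]
The first and second differences of~$\psi$ with increment~$y$ are bounded in~$L^p$ by $C\min\{1,|y|\}\|\psi\|_{W^{1,p}}$ and $C\min\{1,|y|^2\}\|\psi\|_{W^{2,p}}$, respectively. Both estimates thus follow from~\eqref{cns}.

If the kernel is restricted to~$|x-z|>\varepsilon$, the last identity follows from symmetry and Fubini's Theorem. The $L^\infty$ estimate holds for the restricted kernels uniformly in~$\varepsilon$, so we can let~$\varepsilon\searrow0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:forms}
For~$w\in H^1(\R^n)$ and~$\varphi\in C^\infty_c(\R^n)$,
\[
\lim_{s\nearrow1}\E_s(w,\varphi)=\int_{\R^n}A\nabla w\cdot\nabla\varphi\,dx .
\]
\end{lemma}

\begin{proof}
In polar coordinates, $\E_s(w,\varphi)=\frac{c_{n,s}}2\int_0^\varrho r^{1-2s}G_s(r)\,dr$, where
\[
G_s(r):=\int_{\Sph}\int_{\R^n}\frac{w(x)-w(x-r\theta)}r\;\frac{\varphi(x)-\varphi(x-r\theta)}r\;\frac{dx\,d\theta}{|M(x,-r\theta)\theta|^{n+2s}} .
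\]
As~$(r,s)\to(0,1)$, the difference quotients converge in~$L^2(\R^n\times\Sph)$ to~$\nabla w\cdot\theta$ and~$\nabla\varphi\cdot\theta$, and the weight converges uniformly. By~\eqref{A}, it follows that
\[
G_s(r)\to\frac{\omega_{n-1}}n\int_{\R^n}A\nabla w\cdot\nabla\varphi\,dx .
\]
Now fix~$\delta\in(0,\varrho)$. By~\eqref{cns}, $\frac{c_{n,s}}2\int_0^\delta r^{1-2s}\,dr\to\frac n{\omega_{n-1}}$ as~$s\nearrow1$. Since~$|G_s(r)|\le Cr^{-2}$ and~$c_{n,s}\to0$, the contribution of~$r\ge\delta$ tends to zero. We conclude by letting~$s\nearrow1$ and then~$\delta\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Compactness.} By~\eqref{sup}, \eqref{energy} and~\eqref{cns}, splitting at~$|y|=\varrho$ as before,
\begin{equation}\label{fourier}
\int_{\R^n}|\xi|^{2s}|\widehat{u_s}(\xi)|^2\,d\xi\le C\iint_{\R^n\times\R^n}\big(u_s(x)-u_s(x-y)\big)^2\kappa_s(y)\,dx\,dy\le C .
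\end{equation}
Any sequence~$s_j\nearrow1$ has a subsequence along which~$u_{s_j}$ converges weakly in~$L^2(\R^n)$ to some~$w\in\mathcal B$. As~$\Omega$ is bounded, $\widehat{u_{s_j}}\to\widehat w$ pointwise and boundedly. By~\eqref{fourier}, the integral of~$|\widehat{u_{s_j}}|^2$ over~$\{|\xi|>R\}$ is at most~$CR^{-3/2}$ for~$R\ge1$. Hence~$u_{s_j}\to w$ in~$L^2(\R^n)$ and, along a further subsequence, a.e.

Fatou's Lemma in~\eqref{fourier} gives~$w\in H^1(\R^n)$. Since~$w$ vanishes outside the Lipschitz set~$\Omega$, we have~$w\in H^1_0(\Omega)$.

\medskip\noindent\emph{The limit equation.} For~$\varphi\in C^\infty_c(\Omega)$, Lemmata~\ref{lem:freeze} and~\ref{lem:forms} give
\[
\E_{s_j}(u_{s_j},\varphi)=\E_{s_j}(w,\varphi)+\int_\Omega(u_{s_j}-w)\,\mathcal L_{s_j}\varphi\,dx\to\int_\Omega A\nabla w\cdot\nabla\varphi\,dx .
\]
Since~$|a\,h(u_{s_j})|\le Qa$, we can pass to the limit in~\eqref{weak} and obtain
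\[
\int_\Omega A\nabla w\cdot\nabla\varphi\,dx+\int_\Omega a\,h(w)\,\varphi\,dx=\int_\Omega f\,\varphi\,dx .
\]
This identity extends to all~$\varphi\in H^1_0(\Omega)\cap L^\infty(\Omega)$, because such a function is the limit, in~$H^1$ and a.e., of a uniformly bounded sequence in~$C^\infty_c(\Omega)$. So~$w$ solves~\eqref{Ploc}.

By~\eqref{M} and~\eqref{A}, $A\xi\cdot\xi\ge\alpha^{-n-2}|\xi|^2$. Testing with~$w$ therefore gives~\eqref{estloc}, and testing with the difference of two bounded solutions gives uniqueness. Thus~$u_1:=w$ does not depend on the sequence, and~$u_s\to u_1$ in~$L^2(\R^n)$.

\medskip\noindent\emph{Pointwise convergence.} Fix a real, even Schwartz function~$\Phi$ whose Fourier transform~$\widehat\Phi(\xi)=\int\Phi(x)e^{-ix\cdot\xi}\,dx$ equals~$1$ in~$B_1$ and vanishes outside~$B_2$. Put~$\Phi_r(x):=r^{-n}\Phi(x/r)$. By Lebesgue's Differentiation Theorem, a.e.~$x_0\in\Omega$ satisfies
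\begin{equation}\label{max}
\sup_{r>0}\,r^{-n}\int_{\Omega\cap B_r(x_0)}a\,dx<+\infty .
\end{equation}
At such a point, Lemma~\ref{lem:point} shows that~$(u_s*\Phi_{2^{-j}})(x_0)$ converges as~$j\to+\infty$, with an error at most~$C2^{-j/2}$ uniformly in~$s$. We take the limit as the value~$u_s(x_0)$, and we set~$u_s:=0$ outside~$\Omega$. This changes each~$u_s$ only on a null set, since~$u_s*\Phi_r\to u_s$ at Lebesgue points.

If~$x_0$ is also a Lebesgue point of~$u_1$, the convergence in~$L^2$ gives, for every~$j$,
\[
\limsup_{s\nearrow1}|u_s(x_0)-u_1(x_0)|\le C2^{-j/2}+\big|(u_1*\Phi_{2^{-j}})(x_0)-u_1(x_0)\big| .
\]
The right-hand side tends to zero as~$j\to+\infty$.
\end{proof}

\appendix

\section{A pointwise estimate uniform in $s$}\label{app}

We keep the notation of Section~\ref{sec:limit}. Constants may now depend on~$x_0$, but not on~$s$ or~$r$.

\begin{lemma}\label{lem:point}
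If~$x_0\in\Omega$ satisfies~\eqref{max}, then, for all~$s\in[3/4,1)$ and~$r\in(0,1]$,
\[
\big|(u_s*\Phi_{r/2})(x_0)-(u_s*\Phi_r)(x_0)\big|\le Cr^{1/2}.
\]
\end{lemma}

\begin{proof}
We may suppose that~$x_0=0$. Let~$\eta:=\Phi_{1/2}-\Phi$ and~$\eta_r(x):=r^{-n}\eta(x/r)$. We have to bound~$\int u_s\,\eta_r\,dx$, and we do so by writing~$\eta_r$, up to a small error, as~$\mathcal L_s$ of a test function.

By a linear change of variables, $\Lambda_{N,s}$ has symbol
\[
p_{N,s}(\xi):=|\det N|^{-1}\,|(N^T)^{-1}\xi|^{2s}.
\]
This is a smooth and positive function of~$(N,s,\xi)$ for~$N$ invertible, $s\in\R$ and~$\xi\ne0$. The matrices~$M(x,0)$ lie in a compact set of invertible matrices, and~$\widehat\eta$ is supported in~$\{1\le|\xi|\le4\}$.

Let~$N_0:=M(0,0)$ and define~$\psi$ by~$\widehat\psi:=\widehat\eta/p_{N_0,s}$. Then every Schwartz seminorm of~$\psi$ is bounded uniformly in~$s$. Also, for~$N$ in the compact set above, each derivative in~$\xi$ of~$(p_{N,s}/p_{N_0,s}-1)\,\widehat\eta$ is bounded by~$C\|N-N_0\|$. Inverting the Fourier transform, we get
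\begin{equation}\label{frozen}
|\Lambda_{N,s}\psi(x)-\eta(x)|\le C\,\|N-N_0\|\,(1+|x|)^{-n-2}.
\end{equation}

Now put~$\Psi(x):=r^{2s-n}\psi(x/r)$, so that~$\Lambda_{N,s}\Psi(x)=r^{-n}(\Lambda_{N,s}\psi)(x/r)$. We use Lemma~\ref{lem:freeze}, the estimate~\eqref{frozen} and the bound~$\|M(x,0)-N_0\|\le C|x|$ to find
\[
\|\mathcal L_s\Psi-\eta_r\|_{L^1(\R^n)}\le C\int_{\R^n}\frac{|x|\,r^{-n}\,dx}{(1+|x|/r)^{n+2}}+C\|\Psi\|_{W^{1,1}(\R^n)}\le Cr+Cr^{2s-1}\le Cr^{1/2}.
\]
Fix~$\tau\in C^\infty_c(\Omega)$ with~$0\le\tau\le1$ and~$\tau=1$ near the origin. The rapid decay of~$\psi$ gives~$\|(1-\tau)\Psi\|_{W^{2,1}(\R^n)}\le Cr$. By Lemma~\ref{lem:freeze} again,
\begin{equation}\label{almost}
\|\mathcal L_s(\tau\Psi)-\eta_r\|_{L^1(\R^n)}\le Cr^{1/2}.
\end{equation}

Finally, we test the equation of~$u_s$ with~$\tau\Psi$. Since~$|f-a\,h(u_s)|\le2Qa$ and $|\psi(x)|\le C(1+|x|)^{-n-1}$, condition~\eqref{max} yields
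\[
\left|\int_{\R^n}u_s\,\mathcal L_s(\tau\Psi)\,dx\right|\le2Q\int_\Omega a\,|\Psi|\,dx
\le Cr^{2s-n}\sum_{i=0}^{\infty}2^{-i(n+1)}\int_{\Omega\cap B_{2^ir}}a\,dx\le Cr^{2s}.
\]
Together with~\eqref{almost} and~$|u_s|\le k$, this gives~$\left|\int u_s\,\eta_r\,dx\right|\le Cr^{1/2}$.
\end{proof}

\begin{thebibliography}{ADPSV25}

\bibitem[AB15]{AB15}
D. Arcoya and L. Boccardo, \emph{Regularizing effect of the interplay between coefficients in some elliptic equations}, J. Funct. Anal. \textbf{268} (2015), 1153--1166.

\bibitem[AB21]{AB21}
D. Arcoya and L. Boccardo, \emph{Maximum principle thanks to interplay between coefficients in some Dirichlet problems}, Appl. Math. Lett. \textbf{112} (2021), 106701.

\bibitem[ADPSV25]{ADPSV}
D. Arcoya, S. Dipierro, E. Proietti Lippi, C. Sportelli and E. Valdinoci, \emph{Nonlocal operators in divergence form and existence theory for integrable data}, arXiv:2504.09976.

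\bibitem[BBM01]{BBM}
J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001, 439--455.

\bibitem[Bre11]{Brezis}
H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem[BV16]{BV}
C. Bucur and E. Valdinoci, \emph{Nonlocal Diffusion and Applications}, Springer, Cham, 2016.

\bibitem[FS19]{FBS19}
J. Fern\'andez Bonder and A. Salort, \emph{Stability of solutions for nonlocal problems}, arXiv:1910.04815.

\bibitem[FS26]{FBS26}
J. Fern\'andez Bonder and A. Salort, \emph{Localization and homogenization of anisotropic fractional energies}, arXiv:2611.31416.

\bibitem[FOT11]{FOT}
M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., De Gruyter, Berlin, 2011.

\bibitem[KMS15]{KMS}
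T. Kuusi, G. Mingione and Y. Sire, \emph{Nonlocal equations with measure data}, Comm. Math. Phys. \textbf{337} (2015), 1317--1368.

\bibitem[MMS25]{MMS}
P. Malanchini, G. Molica Bisci and S. Secchi, \emph{Regularizing effect of the interplay between coefficients in linear and semilinear $X$-elliptic equations}, arXiv:2511.04447.

\bibitem[Str08]{Struwe}
M. Struwe, \emph{Variational Methods}, 4th ed., Springer, Berlin, 2008.

\bibitem[ZFG24]{ZFG}
A. Zhang, Z. Feng and H. Gao, \emph{Regularizing effect of the interplay between coefficients in some noncoercive integral functionals}, Czechoslovak Math. J. \textbf{74} (2024), 915--925.

\end{thebibliography}

\end{document}
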